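# Multiple Solutions of the Estimating Equation for the Multiplicative Structural Mean Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative structural mean models are used in Mendelian randomisation studies to estimate causal risk ratios. Simulations have shown that, for a continuous exposure, the estimating equation often has several solutions, and that even very large samples do little to help. In this paper we explain why. For a fixed, identified population, we show that the solution is unique with probability tending to one if and only if the instrument separates the cases in the two tails of the exposure distribution. If the exposure is conditionally normal among cases, then the necessary and sufficient condition is $R^2\log n\to\infty$, where $R^2$ is the proportion of exposure variance explained by the instrument. The first-stage $F$-statistic must therefore grow faster than $n/\log n$. We derive the limiting distribution of the number of solutions at this threshold, and find a second threshold at $F=n^{1/2}$, below which the number of solutions diverges. The solution nearest to zero is nevertheless consistent whenever $F\to\infty$. We also show that multiple instruments do not remove the difficulty for the continuously updated estimator.

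## 1. Introduction

The multiplicative structural mean model (SMM) of Robins (1994) uses an instrumental variable to estimate a causal risk ratio in the presence of unmeasured confounding; see also Hernán and Robins (2006). Its moment conditions coincide with those proposed by Mullahy (1997) for exponential-mean models. Clarke, Palmer and Windmeijer (2015) showed how to fit it by the generalised method of moments (GMM), treating the mean exposure-free outcome as a parameter. In Mendelian randomisation studies the instrument is a genotype or allele score, and the exposure is usually continuous.

Burgess et al. (2014) found that the estimating equation then frequently fails to have a unique solution. In their simulations, the proportion of data sets with a unique solution depended little on the sample size, particularly for $R^2\le0.01$. Failures remained common with $R^2$ up to $0.1$ and with up to a million subjects. They described this as a lack of identification. Weak-instrument theory does not account for it, because the first-stage $F$-statistic in such samples can be in the thousands. To our knowledge, no condition for uniqueness has been established, and the insensitivity to sample size has not been explained.

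In this paper, we give necessary and sufficient conditions for the solution to be unique with probability tending to one. The extra solutions occur even when the parameter is identified. They lie at parameter values for which the estimating function is dominated by the cases with the most extreme exposures. What matters is therefore the strength of the instrument among those cases. For a normal exposure, this strength grows only as $(\log n)^{1/2}$.

The closest statistical precedent is Reeds (1985), who found a Poisson limit for the number of extraneous local maxima of the Cauchy location likelihood; see Small, Wang and Yang (2000) for a review of multiple-root problems. Our argument draws on three other sources:

- The use of partial sums to exclude zeros of exponential sums goes back to Laguerre; see Pólya and Szegő (1976, Part V).
- Sums of exponentials of normal variables arise in the random energy model. Their fluctuation regimes were found by Bovier, Kurkova and Löwe (2002), and Kabluchko and Klimovsky (2014) described their complex zeros using a Dirichlet series over a Poisson process. Our limit is a version of that series with signed coefficients, whose distribution depends on the strength of the instrument.
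- Aymone (2019) showed that Dirichlet series with random signs can have infinitely many real zeros.

We prove the versions of these results that we need.

The paper proceeds as follows. In Section 2 we set out the model and write the estimating function in terms of tail sums. Section 3 treats a fixed population, and Section 4 treats instruments that weaken with the sample size. In Section 5 we consider multiple instruments, and in Section 6 we discuss the implications. The longer proof is given in the Appendix.

## 2. The Multiplicative Structural Mean Model

### 2.1 The Basic Setup

Let $(Y_i,X_i,Z_i)$, $i=1,\dots,n$, be i.i.d., where $Y$ is a binary outcome and $X$ is an exposure whose distribution has no atoms. Subjects with $Y=1$ are called cases. The instrument $Z$ takes finitely many values, none of which equals its mean. Centring $Z$ does not change the estimator, so we take
$$E(Z)=0,\qquad 0<\delta\le|Z|\le C_0 .$$

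The multiplicative SMM is $E(Y|X,Z)/E(Y_0|X,Z)=\exp(\psi_0X)$, where $Y_0$ is the exposure-free potential outcome. If $E(Y_0|Z)=\alpha_0$ is constant, then
$$E\{Y\exp(-\psi_0X)-\alpha_0\mid Z\}=0. \tag{1}$$
Using the instruments $(1,Z)'$ and eliminating $\alpha_0$ gives the G-estimating equation
$$\sum_{i=1}^n(Z_i-\bar Z)\,Y_i\exp(-\psi X_i)=0. \tag{2}$$
Mullahy's moment conditions have the same solutions for $\psi$; see Clarke, Palmer and Windmeijer (2015, Section 4.2). We write $N_n$ for the number of distinct real solutions of (2).

### 2.2 Tail Sums

Put $s=-\psi$ and define
$$f_n(s)=\sum_i(Z_i-\bar Z)Y_ie^{sX_i},\qquad f(s)=E(ZYe^{sX}).$$
Replacing $(X,Z,\psi_0)$ by $(-X,-Z,-\psi_0)$ turns $f_n(s)$ into $-f_n(-s)$. We call this *reflection*, and use it to deduce results for negative $s$ from those for positive $s$.

Define also
$$A_n(x)=\sum_i(Z_i-\bar Z)Y_iI(X_i>x),$$
$$G(x)=P(Y=1,X>x),\qquad h(x)=E\{ZYI(X>x)\}.$$
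Integrating term by term gives
$$f_n(s)=\int_{-\infty}^{\infty}se^{sx}A_n(x)\,dx,\qquad \operatorname{Re}s>0. \tag{3}$$

In the next three lemmas the population may depend on $n$, with $\delta$ and $C_0$ fixed. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** *Let $w(u)=(1+u)^{1/2}\log(e+u)$. Then*
$$K_n=\sup_x\frac{|A_n(x)-nh(x)|}{w\{nG(x)\}}=O_p(1).$$

*Proof.* For $B=ZY$ or $B=Y$, let
$$M_B(x)=\sum_i\big[B_iI(X_i>x)-E\{BI(X>x)\}\big].$$
Symmetrise, and apply Doob's inequality with the observations ordered by $X$. This gives
$$E\sup_{x:\,nG(x)\le2^j}M_B(x)^2\le C2^j,\qquad j\ge0.$$
Since $\sum_j2^j/w(2^{j-1})^2<\infty$, the supremum of $|M_B|/w(nG)$ has bounded second moment. Finally,
$$A_n-nh=M_{ZY}-\bar ZM_Y-\bar ZnG,$$
and $|\bar Z|nG\le n^{1/2}|\bar Z|(nG)^{1/2}$. ∎

**Lemma 2.** *Suppose that $\sup_nE(Ye^{sX})<\infty$ for every real $s$. Then, for every $M$,*
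$$\sup_{|s|\le M}\{|f_n(s)-nf(s)|+|f_n'(s)-nf'(s)|\}=O_p(n^{1/2}).$$

*Proof.* A continuously differentiable function $g$ on $[-M,M]$ satisfies $\sup g^2\le C\int(g^2+g'^2)$. Apply this to the centred sums of $ZYe^{sX}$ and $Ye^{sX}$, and to their derivatives. All the variances involved are $O(n)$, and $\bar Z=O_p(n^{-1/2})$. ∎

**Lemma 3.** *Suppose that $h(x)\ge cG(x)$ for all $x\ge t_n$, and that for each fixed $\Lambda$*
$$nP\{Y=1,\ Z<0,\ nG(X)\le\Lambda\}\to0.$$
*Then $P\{A_n(x)\ge0\text{ for all }x\ge t_n\}\to1$.*

*Proof.* If $x\ge t_n$ and $nG(x)\ge\Lambda$, then $A_n(x)\ge cnG(x)-K_nw\{nG(x)\}$. This is positive whenever $K_n<c\inf_{u\ge\Lambda}u/w(u)$. By Lemma 1, that event has probability as close to one as we wish for large $\Lambda$.

With probability tending to one, every case with $nG(X_i)\le\Lambda$ has $Z_i\ge\delta>\bar Z$. Then $A_n(x)\ge0$ for the remaining $x$ as well. ∎

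## 3. A Fixed Population

We first consider a population that does not depend on $n$, and make two assumptions.

- **(A1)** $E(Ye^{sX})<\infty$ for every real $s$.
- **(A2)** The only zero of $f$ is $-\psi_0$, and $f'(-\psi_0)>0$.

Assumption (A2) says that $\psi_0$ is globally identified and that the instrument is relevant. The sign of the derivative only fixes the orientation of $Z$.

Let $x^-$ and $x^+$ be the end points, possibly infinite, of the support of $X$ among cases. We say that the instrument *separates the tails* if
$$\lim_{x\uparrow x^+}P(Z>0|Y=1,X>x)=\lim_{x\downarrow x^-}P(Z<0|Y=1,X<x)=1. \tag{4}$$

**Theorem 1.** *Under (A1) and (A2), the following hold.*

*(a) For every $M>|\psi_0|$, equation (2) has exactly one solution in $[-M,M]$ with probability tending to one, and this solution is consistent.*

*(b) $P(N_n=1)\to1$ if and only if the instrument separates the tails.*

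*Proof.* Part (a) follows from (A2), because $f_n/n\to f$ and $f_n'/n\to f'$ uniformly on $[-M,M]$ by Lemma 2.

For (b), let $q(u)=P\{Y=1,Z<0,G(X)\le u\}$. The function $G$ is continuous, so $P\{Y=1,G(X)\le u\}=u$ for small $u$. The upper-tail condition in (4) is equivalent to $q(u)/u\to0$ as $u\downarrow0$.

*Necessity.* Consider the event that exactly one case has $G(X_i)\le1/n$, and that this case has $Z_i<0$. Its probability is $nq(1/n)(1-1/n)^{n-1}$. On this event, provided that $|\bar Z|<\delta$, the largest exponent in $f_n$ has a negative coefficient. Thus $f_n(s)<0$ for large $s$. But $f_n(M)>0$ with probability tending to one, so there is then a solution in addition to the one in (a). Hence
$$P(N_n\ge2)\ge e^{-1}nq(1/n)-o(1). \tag{5}$$
If $P(N_n=1)\to1$, then $nq(1/n)\to0$, and so $q(u)/u\to0$ because $q$ is monotone. Reflection gives the lower-tail condition.

*Sufficiency.* Under (4), there are $t<t'<x^+$ such that $h\ge cG$ on $[t,\infty)$. By Lemmas 1 and 3, with probability tending to one, $A_n\ge0$ on $[t,\infty)$ and $A_n\ge cn$ on $[t,t']$. Also $|A_n|\le2C_0n$ everywhere. For $s>0$, (3) gives
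$$f_n(s)\ge cn(e^{st'}-e^{st})-2C_0ne^{st}.$$
This is positive for all $s$ above a fixed constant. Reflection and part (a) complete the proof. ∎

Condition (4) is demanding. Suppose, for example, that among cases the exposure has the same bounded support for every genotype, with densities bounded above and away from zero. Then (5) shows that the probability of multiple solutions stays bounded away from zero, however large the sample and the $F$-statistic.

A location shift of a normal distribution does satisfy (4). However, the convergence is very slow, as we now show.

## 4. Weak Instruments

### 4.1 A Normal Model for the Cases

Let $Z$ have a fixed distribution $Q$ with unit variance, and let
$$X=\pi_nZ+V,\qquad P(Y=1|Z,V)=\exp(\psi_0\pi_nZ)\,r(V),\qquad V\,|\,Y=1\sim N(0,1). \tag{6}$$
Here $V$ is independent of $Z$ and has finite variance, and $0\le\pi_n\le\bar\pi$. Neither $r$ nor the distribution of $V$ depends on $n$. The mean and variance in (6) are normalisations, because changing the origin or scale of $X$ does not change $N_n$.

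Model (6) satisfies (1) and allows confounding through $r$. For example, take $V\sim N(0,\tau^2)$ with $\tau>1$, and a risk equal to a small constant times
$$\exp\{\psi_0X+\gamma V-(1-\tau^{-2})V^2/2\}.$$
This gives (6) after a change of origin. In model (6), $R^2$ is of order $\pi_n^2$, and the noncentrality of the $F$-statistic is of order $n\pi_n^2$.

The probability $\theta_n=P(Y=1)$ is bounded away from zero. Define $b_n$ by
$$n\theta_n\bar\Phi(b_n)=1,$$
where $\bar\Phi$ is the standard normal survival function. Thus $b_n$ is roughly the largest value of $V$ among the cases, and $b_n^2\sim2\log n$.

For real $\kappa$, let $Q_\kappa(dz)\propto e^{\kappa z}Q(dz)$. Among cases, $Z$ has distribution $Q_{\psi_0\pi_n}$ and is independent of $V$.

### 4.2 The Consistent Solution

**Proposition 1.** *Suppose that (6) holds and $n\pi_n^2\to\infty$. For every $M>|\psi_0|$, equation (2) has exactly one solution $\hat\psi$ in $[-M,M]$ with probability tending to one, and*
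$$\hat\psi-\psi_0=O_p\{(n\pi_n^2)^{-1/2}\}.$$
*In particular, the solution nearest to zero is consistent.*

*Proof.* Direct calculation gives
$$e^{-s^2/2}f(s)=\theta_n\,\frac{E[Z\exp\{(s+\psi_0)\pi_nZ\}]}{E\{\exp(\psi_0\pi_nZ)\}}.$$
This vanishes at $s=-\psi_0$, and its derivative is at least $c\pi_n$ on $[-M,M]$. By Lemma 2, $e^{-s^2/2}f_n(s)/(n\pi_n)$ has derivative at least $c/2$ on this interval with probability tending to one. Its value at $-\psi_0$ is $O_p\{(n\pi_n^2)^{-1/2}\}$. ∎

### 4.3 The Number of Solutions

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. Independently, let $\zeta_1,\zeta_2,\dots$ be i.i.d. with distribution $Q_\kappa$. Define
$$D_\kappa^+(\beta)=\sum_{j\ge1}\zeta_j\Gamma_j^{-\beta}. \tag{7}$$
For $\kappa>0$, this series is analytic on $\operatorname{Re}\beta>1$. For $\kappa=0$ the coefficients have mean zero, and partial summation shows that it is analytic on $\operatorname{Re}\beta>1/2$.

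Let $D_\kappa^-$ be an independent series, constructed in the same way from the distribution of $-Z$. For $\kappa>0$, let $\nu_\kappa^\pm$ be the number of zeros of $D_\kappa^\pm$ in $(1,\infty)$.

**Theorem 2.** *Suppose that (6) holds.*

*(a) If $\pi_nb_n\to\infty$, then $P(N_n=1)\to1$.*

*(b) If $\pi_nb_n\to\kappa\in(0,\infty)$, then $N_n$ converges in distribution to $1+\nu_\kappa^++\nu_\kappa^-$. This limit is finite, and equals one with probability strictly between zero and one.*

*(c) If $\pi_nb_n\to0$ and $\pi_n=n^{-a+o(1)}$ with $0\le a<1/4$, then*
$$P(N_n=1)\to p^+(a)\,p^-(a)\in(0,1),$$
*where $p^\pm(a)=P\{D_0^\pm(\beta)>0\text{ for all }\beta\ge1-\sqrt a\}$.*

*(d) If $\pi_n\le n^{-1/4+o(1)}$, then $N_n\to\infty$ in probability.*

The proof is given in the Appendix.

**Corollary 1.** *Under (6), $P(N_n=1)\to1$ if and only if $\pi_n^2\log n\to\infty$.*

*Proof.* Sufficiency is part (a). If the condition fails, take a subsequence along which $\pi_nb_n$ has a finite limit and $-\log\pi_n/\log n$ converges in $[0,\infty]$. One of (b), (c) and (d) then applies. ∎

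In terms of the $F$-statistic, the two thresholds are $n/\log n$ and $n^{1/2}$. Both are far above what Proposition 1 requires for consistency.

### 4.4 A Numerical Illustration

Let $Z=\pm1$ with equal probabilities, so that $P(\zeta_j=1)=1/(1+e^{-2\kappa})$. The limit in Theorem 2(b) can then be bounded explicitly.

The Appendix shows that $D_\kappa^+(\beta)\to+\infty$ as $\beta\downarrow1$, so the series has a zero if $\zeta_1=-1$. On the other hand,
$$D_\kappa^+(\beta)=\sum_j(\zeta_1+\dots+\zeta_j)(\Gamma_j^{-\beta}-\Gamma_{j+1}^{-\beta}),$$
so there is no zero if the partial sums never reach $-1$. By the gambler's ruin formula, this has probability $1-e^{-2\kappa}$. Hence
$$(1-e^{-2\kappa})^2\le\lim_{n\to\infty}P(N_n=1)\le(1+e^{-2\kappa})^{-2}. \tag{8}$$

Table 1 evaluates (8) at $\kappa=\pi_nb_n$, taking $R^2=\pi_n^2/(1+\pi_n^2)$. The entries are values of the limiting bounds, not exact finite-sample probabilities.

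**Table 1.** *Bounds on the limiting probability of a unique solution*

| $R^2$ | $10^3$ expected cases | $10^6$ expected cases |
|---|---|---|
| 0.01 | 0.21 to 0.43 | 0.37 to 0.53 |
| 0.05 | 0.57 to 0.65 | 0.78 to 0.81 |
| 0.10 | 0.76 to 0.79 | 0.91 to 0.93 |

A thousandfold increase in sample size raises $\kappa$ by only about one half of its value. For $R^2=0.01$, the upper bound does not reach 0.95 until there are more than $10^{70}$ cases. This agrees qualitatively with the pattern reported by Burgess et al. (2014).

## 5. Multiple Instruments

An over-identified model might be expected to exclude the extra solutions. Let the instrument have $L\ge3$ levels, coded by mutually exclusive indicators as in Clarke, Palmer and Windmeijer (2015). The weight matrix is then diagonal, and the continuously updated criterion of Hansen, Heaton and Yaron (1996), with uncentred weights, is
$$J_n(\alpha,\psi)=\sum_{z=1}^L\frac{\big(\sum_{i:Z_i=z}e_i\big)^2}{\sum_{i:Z_i=z}e_i^2},\qquad e_i=Y_ie^{-\psi X_i}-\alpha .$$

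**Proposition 2.** *If each level contains at least two subjects and at least one case, and the exposures are distinct, then*
$$\inf_{\alpha>0,\ \psi\in\mathbb R}J_n(\alpha,\psi)\le L-1.$$

*Proof.* Let $x_z$ be the largest exposure among the cases at level $z$, and let $z_0$ minimise $x_z$. Set $\alpha$ equal to the mean of $Y_ie^{-\psi X_i}$ at level $z_0$, so that this level contributes zero.

As $\psi\to-\infty$, we have $\alpha=O(e^{-\psi x_{z_0}})$. At every other level, the residual of the case with exposure $x_z$ therefore dominates all the other residuals. Each of these $L-1$ levels contributes a term tending to one. ∎

This bound holds whether or not the instruments are valid. For a single genotype, $L=3$ and the bound is 2. A $J$-test based on the global infimum therefore never reaches its 5% critical value of 3.84.

Now suppose that the model is correct. Under the usual regularity conditions, the minimum of $J_n$ over a compact neighbourhood of the true value converges in distribution to $\chi^2_{L-2}$; see Newey and Smith (2004). With limiting probability at least $P(\chi^2_{L-2}>L-1)$, that neighbourhood contains no global minimiser. This probability is 0.157 for $L=3$. Unrestricted global minimisation is thus inconsistent, however strong the instruments.

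Toda and Walsh (2017) describe related spurious minima in asset pricing models with fat tails. No tail condition is needed here.

## 6. Discussion

We have shown that uniqueness of the solution for the multiplicative SMM is governed by the instrument values of the most extreme cases. For a fixed population, the exact condition is tail separation. In the normal model, it is $R^2\log n\to\infty$. This explains why sample size has so little influence, and why a large $F$-statistic is no protection.

The results have two practical implications. First, multiple solutions are not in themselves evidence that the causal risk ratio is unidentified. Under the conditions of Theorem 1 or Proposition 1, the extra solutions leave every bounded interval, and the solution nearest to zero is consistent. In a finite sample the extra solutions need not be remote, because $b_n$ is typically between 3 and 5. Second, the compact parameter space assumed in GMM theory has practical content for this model. Without it, an exact global optimiser of the continuously updated criterion gives an inconsistent estimator and an uninformative test.

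Our analysis has limitations. It covers a binary outcome, one exposure and a discrete instrument, without covariates. The thresholds in Theorem 2 rely on normality among cases, whereas Theorem 1 makes no parametric assumption. The results are asymptotic, and do not give the finite-sample probability that there is no solution. Finally, (A2) is a substantive assumption: if the population equation itself has several solutions, then choosing the one nearest to zero has no justification.

## Appendix: Proof of Theorem 2

We write $\pi=\pi_n$ and $b=b_n$. By reflection, it is enough to analyse $f_n(s)$ for positive $s$.

### A.1 Estimates for the Population

Given $X=x$ and $Y=1$, the distribution of $Z$ is proportional to
$$\exp\{(x+\psi_0)\pi z-\pi^2z^2/2\}\,Q(dz).$$
Let $x_1=|\psi_0|+\bar\pi C_0$. The function $(x_1+\psi_0)\pi z-\pi^2z^2/2$ is nondecreasing on $[-C_0,C_0]$. The conditional distribution is therefore stochastically at least as large as $Q_{\pi(x-x_1)}$.

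The mean of $Q_v$ is at least $c\min(v,1)$ for $v\ge0$, and $Q_v(Z<0)\to0$ as $v\to\infty$. With $x_0=2x_1+1$, it follows that
$$h(x)\ge c\min(\pi x,1)\,G(x),\qquad x\ge x_0. \tag{9}$$

Next,
$$G(x)=\theta_n\int\bar\Phi(x-\pi z)\,Q_{\psi_0\pi}(dz),\qquad h(x)=\theta_n\int z\,\bar\Phi(x-\pi z)\,Q_{\psi_0\pi}(dz).$$
Since $E(Z)=0$,
$$|h(x)|\le C\pi\qquad\text{for all }x. \tag{10}$$

Suppose that $\pi b$ is bounded. The normal hazard is $O(b)$ on $(-\infty,2b+C]$, so
$$e^{\psi_0\pi z}\bar\Phi(x-\pi z)=\bar\Phi(x)\exp\{O(\pi b)\}$$
uniformly for $x\le2b$. In this case,
$$c\bar\Phi(x)\le G(x)\le C\bar\Phi(x),\qquad |h(x)|\le C\pi b\,G(x),\qquad x\le2b. \tag{11}$$

### A.2 Proof of Part (a)

Here $\pi\ge1/b$ for large $n$, and
$$nG(b/2)\ge n\theta_n\bar\Phi(b/2+\bar\pi C_0)=n^{3/4-o(1)}.$$

We apply Lemma 3 with $t_n=b/2$. Its first condition follows from (9). For the second, any case with $nG(X)\le\Lambda$ has $X\ge b/2$ when $n$ is large. Uniformly over such exposures, the conditional probability that $Z<0$ tends to zero, because $\pi(b/2-x_1)\to\infty$.

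Combining Lemma 3 with Lemma 1, (9) and (10), the following hold with probability tending to one:

- $A_n\ge0$ on $[b/2,\infty)$;
- $A_n\ge c\pi nG$ on $[x_0,b/2]$;
- $|A_n|\le Cn\pi$ on $(-\infty,x_0)$.

By (3),
$$f_n(s)\ge cn\pi\{e^{s(x_0+1)}-e^{sx_0}\}-Cn\pi e^{sx_0},$$
which is positive for all $s$ above a fixed constant. Reflection and Proposition 1 prove (a).

### A.3 The Limiting Series

We need three properties of $D=D_\kappa^+$.

**(i)** *Almost surely, every real zero of $D$ is simple. Also $D(\beta)\ne0$ almost surely at each fixed $\beta$.*

Write $D(\beta)=\zeta_1\Gamma_1^{-\beta}+\tilde D(\beta)$, and condition on everything except $\Gamma_1$. Then $\Gamma_1$ is uniform on $(0,\Gamma_2)$. On the open set where $-\tilde D/\zeta_1>0$, define
$$\rho(\beta)=\beta^{-1}\log\{-\tilde D(\beta)/\zeta_1\}.$$
The zeros of $D$ are the solutions of $\rho(\beta)=-\log\Gamma_1$, and a zero is multiple exactly when $\rho'(\beta)=0$. The critical values of $\rho$ form a null set by Sard's theorem. Since $\Gamma_1$ has a density, both claims follow.

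**(ii)** *Let $I=(1,\infty)$ if $\kappa>0$, and let $I=[\beta_*,\infty)$ with $\beta_*>1/2$ if $\kappa=0$. Then $0<P(D>0\text{ on }I)<1$.*

For large $\beta$, $D$ has the sign of $\zeta_1$, which is negative with positive probability. This gives the upper bound.

If $\kappa>0$, then $E(\zeta_j)>0$. Partial summation and the strong law then give $\tilde D(\beta)\to+\infty$ as $\beta\downarrow1$. For either kind of interval, therefore,
$$\tilde D(\beta)\ge-C\max(1,\Gamma_2^{-\beta})\qquad\text{on }I,$$
for a finite random $C$ that does not involve $\Gamma_1$ or $\zeta_1$. So $D>0$ on $I$ if $\zeta_1>0$ and $\Gamma_1$ is small enough. This has positive conditional probability.

**(iii)** *If $\kappa=0$, then almost surely $D$ changes sign infinitely often as $\beta\downarrow1/2$.*

Condition on the $\Gamma_j$, and put $\sigma^2(\beta)=\sum_j\Gamma_j^{-2\beta}$. Along a sequence $\beta_k\downarrow1/2$, we have $\sigma(\beta_k)\to\infty$, while the terms of the series stay uniformly bounded. By Lindeberg's theorem, $D(\beta_k)/\sigma(\beta_k)$ converges in distribution to $N(0,1)$.

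The event $\{\limsup_kD(\beta_k)/\sigma(\beta_k)\ge1\}$ thus has positive probability. It is a tail event for the $\zeta_j$, so it has probability one. In the same way, the lower limit is at most $-1$.

### A.4 Convergence of the Extreme Cases

From now on, $\pi b\to\kappa<\infty$. Put $\xi_{ni}=b(X_i-b)$. For real $y$ and each value $z$ of the instrument,
$$nP(Y=1,\ Z=z,\ \xi_{ni}>y)\to Q(\{z\})\,e^{\kappa z-y}. \tag{12}$$

For a triangular array with i.i.d. rows, vague convergence of the mean measures implies convergence of the point processes to the corresponding Poisson process (Resnick, 1987, Proposition 3.21). Hence the points $(\xi_{ni},Z_i)$ of the cases converge to points $(\xi_j,\zeta_j)$, where
$$e^{\xi_j}=c_\kappa/\Gamma_j,\qquad c_\kappa=E(e^{\kappa Z}),$$
and the $\Gamma_j$ and $\zeta_j$ are as in (7). The reflected points converge jointly to an independent process, because the two tails are disjoint.

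The following quantities are tight: $K_n$, its reflected version, $n^{1/2}\bar Z$, and the suprema in Lemma 2 divided by $n^{1/2}$, for integer $M$. Along any subsequence we can therefore choose a further subsequence on which they converge in distribution jointly with the point processes. By the Skorokhod representation and transfer theorems (Kallenberg, 2002, Theorems 4.30 and 6.10), we may construct the samples so that this convergence is almost sure.

The limits obtained below depend only on the two Poisson processes, so it suffices to argue on this probability space. We fix an outcome, and allow constants to depend on it unless stated otherwise. When $n\pi^2\to\infty$, the proof of Proposition 1 shows that, for each fixed $M>|\psi_0|$ and all large $n$, the interval $[-M,M]$ contains exactly one zero of $f_n$, and $f_n(M)>0$.

Choose $y^*>\max(\xi_1,0)$, and put $x^*=b+y^*/b$. For large $n$, no case has exposure above $x^*$. Define
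$$T_n(\beta)=e^{-\beta b^2}f_n(\beta b).$$
By (3), $T_n=W_n+H_n$, where
$$W_n(\beta)=\int_{-\infty}^{y^*}\beta e^{\beta y}(A_n-nh)(b+y/b)\,dy,$$
$$H_n(\beta)=\int_{-\infty}^{y^*}\beta e^{\beta y}\,nh(b+y/b)\,dy.$$
Write $T(\beta)=c_\kappa^\beta D_\kappa^+(\beta)$ and $\ell=E(Ze^{\kappa Z})$. Note that $\ell=0$ if $\kappa=0$, and $\ell>0$ otherwise.

**The term $W_n$.** For almost every $y$,
$$A_n(b+y/b)\to\sum_{\xi_j>y}\zeta_j,\qquad nh(b+y/b)\to\ell e^{-y}.$$
The function $\bar\Phi$ is log-concave, and its hazard at $b$ is at most $b+1/b$. Together with (11), this gives
$$nG(b+y/b)\le C\exp\{(1+b^{-2})|y|\},\qquad y\le0. \tag{13}$$
By Lemma 1, for each $\varepsilon>0$ and large $n$, we have $|A_n-nh|(b+y/b)\le Ce^{(1/2+\varepsilon)|y|}$ for $y\le0$. Dominated convergence now shows that $W_n$ converges to an analytic function $W$, locally uniformly on $\operatorname{Re}\beta>1/2$. If $\kappa=0$, partial summation gives $W=T$.

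**The term $H_n$.** By (11) and (13), $H_n$ converges locally uniformly on $\operatorname{Re}\beta>1$. On that half-plane,
$$T_n(\beta)\to T(\beta)=W(\beta)+\frac{\ell\beta e^{(\beta-1)y^*}}{\beta-1}. \tag{14}$$

We also need two bounds for real $\beta$, each uniform on compact subsets of $(1/2,\infty)$. First, $h\ge0$ on $[x_0,\infty)$ by (9). By (10), the part of $H_n$ coming from $x<x_0$ is at most $Cn\pi e^{\beta b(x_0-b)}\le n^{1-2\beta+o(1)}$ in absolute value. Thus
$$H_n(\beta)\ge-o(1). \tag{15}$$

Second, (11) gives $|h(x)|\le C\pi b\,e^{-x_+^2/2}$, where $x_+=\max(x,0)$. The maximum of $\exp(\beta bx-x^2/2)$ over $[0,x^*]$ is $n^{\beta^2+o(1)}$ for $\beta\le1$, and $n^{2\beta-1+o(1)}$ for $\beta\ge1$. Hence
$$|H_n(\beta)|\le\pi\,n^{(1-\beta)_+^2+o(1)}. \tag{16}$$

**Large $\beta$.** Let $\xi_{n(1)}>\xi_{n(2)}$ be the two largest points among the cases, and let $Z_{(1)}$ be the instrument value at the first. By Lemma 1 and (13),
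$$|A_n(b+y/b)|\le Ce^{2(\xi_{n(2)}-y)},\qquad y\le\xi_{n(2)}.$$
Uniformly for $\beta\ge3$, it follows that
$$T_n(\beta)=(Z_{(1)}-\bar Z)\,e^{\beta\xi_{n(1)}}+O(e^{\beta\xi_{n(2)}}).$$
The gap between the two points converges to $\xi_1-\xi_2>0$, and $|\zeta_1|\ge\delta$. There is therefore a $B$ such that, for large $n$,
$$T_n\text{ and }T\text{ have the sign of }\zeta_1\text{ throughout }[B,\infty). \tag{17}$$

### A.5 The Intermediate Range

Suppose that $\pi=n^{-a+o(1)}$ with $0\le a<1/4$, and put $\beta_a=1-\sqrt a$. We show that there is a nonrandom $M$ such that, for each small $\eta>0$ and all large $n$,
$$f_n(s)>0,\qquad M\le s\le(\beta_a-\eta)b. \tag{18}$$
Split the integral (3), taken over $x\le x^*$, into the contributions of $nh$ and $A_n-nh$.

For the first contribution, take $s\ge x_0$. On $[s,s+1]$, (9) and (11) give $h(x)\ge c\pi\bar\Phi(x)$, and Mills' ratio gives $se^{sx}\bar\Phi(x)\ge ce^{s^2/2}$. Using (9) and (10) elsewhere, the contribution is at least
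$$cn\pi e^{s^2/2}-Cn\pi e^{sx_0},$$
with nonrandom constants. For $s\ge M$ with $M$ large, this is at least $cn\pi e^{s^2/2}/2$. Writing $s=\beta b$, the lower bound is $n^{1-a+\beta^2-o(1)}$.

For the second contribution, $nG(x^*)$ is bounded away from zero. Lemma 1 and (11) therefore give
$$|A_n(x)-nh(x)|\le n^{1/2+o(1)}e^{-x_+^2/4},\qquad x\le x^*.$$
Maximising $sx-x^2/4$ over $[0,x^*]$ bounds this contribution in absolute value by $n^{1/2+2\beta^2+o(1)}$ for $\beta\le1/2$, and by $n^{2\beta+o(1)}$ for $\beta\ge1/2$.

All the $o(1)$ terms are uniform in $\beta\in[0,1]$. The exponent of the first contribution exceeds that of the second by
$$\tfrac12-a-\beta^2\ge\tfrac14-a\qquad\text{for }\beta\le\tfrac12,$$
and by
$$(1-\beta)^2-a\ge\eta^2\qquad\text{for }\tfrac12\le\beta\le\beta_a-\eta.$$
This proves (18). We take $M$ to be an integer larger than $|\psi_0|$.

### A.6 Proof of Parts (b), (c) and (d)

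**Part (b).** Here $a=0$ and $\ell>0$. In $H_n$, retain the integral over $[-y_0,0]$. The remainder is at least $-o(1)$, as in (15). Letting $n\to\infty$ and then $y_0\to\infty$ gives, for $0<\eta<1/4$,
$$\liminf_n\ \inf_{|\beta-1|\le\eta}H_n(\beta)\ge(1-\eta)\ell\int_{-\infty}^0e^{\eta y}\,dy=\frac{(1-\eta)\ell}{\eta}.$$
Choose $\eta$ so that this exceeds the supremum of $|W|$ on $[3/4,5/4]$. Then $T_n>0$ on $[1-\eta,1+\eta]$ for large $n$. By (14), also $T>0$ on $(1,1+\eta]$.

On $[1+\eta,B]$, both $T_n$ and its derivative converge uniformly. The zeros of $T$ there are simple by A.3(i), and neither end point is a zero. So $T$ has finitely many zeros in this interval, and $T_n$ eventually has the same number.

Together with (17) and (18), this shows that $f_n$ eventually has exactly $\nu_\kappa^+$ zeros above $M$. Adding the zero in $[-M,M]$ and the reflected zeros gives
$$N_n\to1+\nu_\kappa^++\nu_\kappa^-.$$
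The last assertion of (b) follows from A.3(ii).

**Part (c).** Here $W=T$. Suppose first that $T>0$ on $[\beta_a,\infty)$. By continuity, $T>0$ on $[\beta_a-\eta,B]$ for some $\eta>0$ with $\beta_a-\eta>1/2$. By (15), $T_n>0$ on this interval for large $n$. Using (17) and (18), $f_n$ has no zero above $M$.

Otherwise, A.3(i) shows that, outside a null event, $T(\beta)<0$ for some $\beta>\beta_a$. At this point $H_n(\beta)\to0$, by (14) if $a=0$ and by (16) if $a>0$. Thus $f_n(\beta b)<0$ for large $n$. Since $f_n(M)>0$, there is a zero above $M$.

Reflection and independence of the two Poisson processes give the limit $p^+(a)p^-(a)$. It lies in $(0,1)$ by A.3(ii).

**Part (d).** Here $\kappa=0$. By (16), $H_n(\beta)\to0$ for every $\beta>1/2$, so $T_n\to T$ on $(1/2,\infty)$. For any $k$, A.3(iii) provides $k+1$ ordered points at which $T$ has alternating signs. The same is eventually true of $T_n$, and hence $N_n\ge k$. Therefore $N_n\to\infty$. ∎
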